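\documentclass[aps,prb,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title{A square root law for the energies of spin glass valleys at low temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equilibrium valleys of the nearest neighbor Edwards-Anderson
model on periodic lattices of $L^d$ sites. Simulations by Marinari, Martin
and Zuliani indicated that valleys differ by sponges, and that their
internal energies move apart as $L$ grows while their free energies stay
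within $O(1)$. We determine the order of this growth for space filling
valleys. The couplings are Gaussian, and the model is neither perturbed nor
diluted. At low temperature $T$, suppose that the mean square difference
between the bond correlations of two valleys, suitably weighted, stays above
$\exp(-c/T^2)$. We prove that their mean square energy difference then lies
between two positive multiples of $L^d$. With a probability bounded away
from zero, energy and entropy differences of order $L^{d/2}$ therefore
cancel to leave a bounded free energy difference. We also prove, for
arbitrary couplings and temperatures, that configurations which can be told
apart by their link overlaps typically differ by a connected cluster sharing
an extensive surface with a connected part of its complement.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Rival theories are still used to describe the low temperature phase of the
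Edwards-Anderson (EA) spin glass~\cite{EA}. In the mean field
theory~\cite{MPV}, several valleys contribute to equilibrium, and the
interfaces between them fill space. In the droplet theory~\cite{BM,FH},
system-size excitations are rare, and their interfaces have a dimension
$d_s<d$. There is also an intermediate scenario~\cite{KM00,PY}. In all of
them one expects a large interface to carry an energy and an entropy of the
order of the square root of its area, the two almost cancelling in the free
energy. This is the usual explanation of temperature chaos~\cite{BM,FH}.

Marinari, Martin and Zuliani (MMZ)~\cite{MMZ} observed such a cancellation
between the equilibrium valleys of the three-dimensional $\pm J$ model. For
valleys with a free energy difference $\Delta F=O(1)$, the standard
deviation of the energy difference $\Delta E$ rose from $1.9$ at $L=6$ to
$4.1$ at $L=12$. They also found that these valleys differ by space filling
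sponges~\cite{HM}. Whether $\Delta E$ grows as a power of $L$ was left open.
Krzakala and Martin~\cite{KM02} later built a solvable model in which a
power law is assumed, and the square root law has been tested numerically on
domain walls induced by boundary conditions~\cite{ABM,SHYT,WMK}.

On the rigorous side, temperature chaos has been proved in mean field
models~\cite{Pan,ALchaos}. For the EA model, the closest results are those
of Arguin, Newman, Stein and Wehr~\cite{ANSW} and of Newman and
Stein~\cite{NS}. They assume that incongruent infinite volume states exist,
and obtain a variance proportional to the volume for a free energy
difference restricted to a window. This does not decide the question of MMZ,
which concerns the whole system and two valleys that are both in
equilibrium. The latter condition already suppresses the fluctuations of
$\Delta F$, and it could suppress those of $\Delta E$ too. It does so at
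$T=0$, where the two quantities coincide. The absence of temperature chaos
in the pure spherical $p$-spin model~\cite{Subag} is a further warning. We
know of no published lower bound on $\Delta E$ in the EA model that diverges
with $L$.

The aim of this paper is to prove a lower bound of the optimal order,
$L^{d/2}$, in the Gaussian EA model at low temperature
(Theorem~\ref{thm:main}). The hypothesis is that there are valleys which
differ on a positive density of bonds, in a quantitative sense given below.
We do not prove that such valleys exist, which is the open problem of
replica symmetry breaking in finite dimension. Nothing else is assumed about
them. In particular we need neither ultrametricity nor decay of correlations
inside a valley, and a valley may contain sub-valleys. We also show that the
same hypothesis forces sponges, so that the two main observations of MMZ
have a common cause.

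The paper is organized as follows. We first define the model and derive a
variance bound from its gauge symmetry. Next we compare two equilibrium
configurations in position space and obtain the result on sponges. We then
define valleys, and state the energy law and its consequences. The proof
takes two sections. One bounds the energy fluctuations from below by the
signal in certain local arrangements of couplings, which we call probes. The
other shows that the probes detect any space filling difference between
valleys. A combinatorial fact is left to the appendix.

\section{The model and its gauge symmetry}
\label{sec:model}

We use a periodic hypercubic lattice in dimension $d\ge2$, with $N=L^d$
sites, $dN$ bonds and $L\ge6$. For a bond $\ell=\langle ij\rangle$ we write
$\sigma_\ell=\sigma_i\sigma_j$, where $\sigma_i=\pm1$. The Hamiltonian is
\begin{equation}
H(\sigma)=-\sum_\ell J_\ell\,\sigma_\ell .
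\end{equation}
Except in Sec.~\ref{sec:sponge}, the $J_\ell$ are independent standard
Gaussian variables, and $\E$ is the average over them. The partition
function at $\beta=1/T$ is $Z$. The bracket $\av{\cdot}$ is the thermal
average over any number of independent replicas, and
$\widetilde O=O-\av{O}$. The spin and link overlaps are
\begin{equation}
q(\sigma,\tau)=\frac1N\sum_i\sigma_i\tau_i,\qquad
q_l(\sigma,\tau)=\frac1{dN}\sum_\ell\sigma_\ell\tau_\ell .
\end{equation}
The letters $c$ and $C$ stand for positive constants that depend only on
$d$; unless they carry an index they may change from line to line. We write
$\partial_\ell=\partial/\partial J_\ell$, and $\nabla$ for the gradient in
$J$. Norms $\|\cdot\|_p$ refer to $\E\av{\cdot}$.

A gauge transformation with signs $\varepsilon_i=\pm1$ sends $J_{ij}$ to
$\varepsilon_i\varepsilon_jJ_{ij}$, and $\sigma_i$ to $\varepsilon_i\sigma_i$
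in every replica. It preserves the joint law of couplings and replicas. We
combine this with the following case of the Brascamp-Lieb
inequality~\cite{BL}. If a probability density $\ee^{-\Psi}$ on
$\mathbb R^m$ has a Hessian $\Psi''$ at least equal to the identity, then the
variance of a smooth function is at most the mean of its squared gradient.

\begin{lemma}
\label{lem:gauge}
Let $K(J,\sigma,\sigma')$ be smooth in $J$, with $K$ and $\nabla K$ of
polynomial growth. If $K$ is gauge invariant and changes sign when $\sigma$
and $\sigma'$ are exchanged, then
\begin{equation}
\E\av{K^2}\le\E\av{|\nabla K|^2}.
\end{equation}
\end{lemma}

\begin{proof}
Given $\sigma$ and $\sigma'$, the density of $J$ is proportional to
\[
\exp\Big[-\tfrac12|J|^2+\beta\sum_\ell J_\ell(\sigma_\ell+\sigma'_\ell)-2\ln Z\Big].
\]
Since $\ln Z$ is convex in $J$, the Brascamp-Lieb inequality applies. It
remains to see that the conditional mean of $K$ vanishes. The gauge
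transformation $\varepsilon_i=\sigma_i\sigma'_i$ exchanges $\sigma$ and
$\sigma'$. Applied to $J$ alone, it therefore preserves the conditional
density and reverses the sign of $K$.
\end{proof}

The idea of conditioning Gaussian couplings on replicas and using
log-concavity is not ours. It appears in Aronow and Lopatto~\cite{ALfluct}
for one replica, and in Aronow, Lopatto, Marinari and Parisi~\cite{ALMP} for
one and two. What matters here is that Lemma~\ref{lem:gauge} covers sums of
products of the two replicas. Such sums resemble link overlaps, and without
antisymmetry their fluctuations could be of order $N$.

If $A(J,\sigma)$ is gauge invariant, the choice $K=A(\sigma)-A(\sigma')$ gives
\begin{equation}
\label{eq:one}
\E\av{\widetilde A^2}\le\E\av{|\nabla A|^2}.
\end{equation}
For the energy we obtain
\begin{equation}
\label{eq:H}
\E\av{\widetilde H^2}\le dN,\qquad \E\av{\widetilde H^4}\le80\,(dN)^2 .
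\end{equation}
To get the second bound, take $K=H(\sigma)-H(\sigma')$, for which
$|\nabla K|^2\le4dN$. Given the two replicas, $K^2$ has mean at most $4dN$
and, by the Brascamp-Lieb inequality again, variance at most $64(dN)^2$.
Finally $\av{\widetilde H^4}\le\av{K^4}$ by Jensen's inequality.

\section{Sponge differences between equilibrium configurations}
\label{sec:sponge}

In this section the couplings are arbitrary fixed numbers, so the $\pm J$
model is included. Let $G$ be the set of sites where two configurations
$\sigma$ and $\sigma'$ differ. A \emph{domain} is a connected component of
$G$ or of its complement. A \emph{wall} is the set of all bonds joining two
given adjacent domains. Let $\cA(\sigma,\sigma')$ be the number of bonds in
the largest wall, or zero if there is none.

If $\cA\ge\eta\,dN$, one connected part of $G$ and one connected part of its
complement touch along a fraction $\eta$ of all bonds, and each contains at
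least $\eta N/2$ sites. This is what we mean by a sponge. The criterion of
MMZ is different, since it asks for windings around the lattice and not for
an extensive surface.

\begin{theorem}
\label{thm:sponge}
Let $\sigma,\sigma',\tau$ be independent equilibrium configurations, for any
couplings, temperature and size. For all $\eta,\epsilon>0$, the probability
that
\[
|q_l(\sigma,\tau)-q_l(\sigma',\tau)|\ge\epsilon
\quad\text{and}\quad
\cA(\sigma,\sigma')\le\eta\,dN
\]
is at most $4\eta/\epsilon^2$. Moreover, every observable
$O=\sum_\ell\lambda_\ell\sigma_\ell$ satisfies
\begin{equation}
\label{eq:wall}
\av{\widetilde O^2}\le2\av{\cA}\sum_\ell\lambda_\ell^2 .
\end{equation}
\end{theorem}

\begin{proof}
Every bond leaving a domain has $\sigma_\ell+\sigma'_\ell=0$. Reversing both
configurations on a domain thus preserves $H(\sigma)+H(\sigma')$, and it
also preserves $G$. We may therefore give each domain an independent random
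sign without changing the law of the pair. Now
\[
O(\sigma)-O(\sigma')=2\sum_{\text{walls }\omega}\ \sum_{\ell\in\omega}\lambda_\ell\sigma_\ell ,
\]
and the term of each wall is multiplied by the product of the signs of its
two domains. These products are orthonormal. By the Cauchy-Schwarz
inequality on each wall, the average of $[O(\sigma)-O(\sigma')]^2$ over the
signs is at most $4\cA\sum_\ell\lambda_\ell^2$. The thermal average gives
(\ref{eq:wall}). For the first statement, fix $\tau$, take
$\lambda_\ell=\tau_\ell/dN$, restrict to the event $\cA\le\eta\,dN$, and use
Markov's inequality.
\end{proof}

The move in this proof is Houdayer's cluster move~\cite{Hou}, which also
underlies disagreement percolation~\cite{vdB}. Other two-replica percolation
properties of spin glasses are studied in Refs.~\cite{MNS,Gan}.

\section{Grouping configurations into valleys}
\label{sec:valleys}

MMZ assign a configuration to a valley when its overlap with the center of
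that valley exceeds a cut-off $q^*$. We follow this idea, taking as centers
two independent equilibrium configurations $\tau^1$ and $\tau^2$. The degree
to which $\sigma$ belongs to valley $r=1,2$ is
\begin{equation}
\chi_r(\sigma)=g_r\big(|q(\sigma,\tau^r)|,\;q_l(\sigma,\tau^r)\big).
\end{equation}
Here $g_1,g_2$ are any non-random functions with values in $[0,1]$. They may
depend on $L$, provided that they have a Lipschitz constant
\begin{equation}
\kappa=\kappa(L)=o(\sqrt N).
\end{equation}
Reversing one spin of $\sigma$ or $\tau^r$ changes $\chi_r$ by at most
$C\kappa/N$. The main example is a step at $|q|=q^*$, rounded over a width
$N^{-1/4}$.

For fixed centers, valley $r$ has weight $w_r=\av{\chi_r}$ and averages
$\av{O}_r=\av{\chi_rO}/w_r$. Its free energy, energy and entropy are
\begin{equation}
F_r=-T\ln(Zw_r),\qquad E_r=\av{H}_r,\qquad S_r=(E_r-F_r)/T ,
\end{equation}
and $\Delta F,\Delta E,\Delta S$ are the differences between the two valleys.
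MMZ discard valleys of small weight. We achieve the same by multiplying all
differences by $w_1w_2$, and define
\begin{equation}
\nu(O)=\av{(w_2\chi_1-w_1\chi_2)\,O}=w_1w_2\big(\av{O}_1-\av{O}_2\big).
\end{equation}
Since $\nu$ vanishes on constants, the Cauchy-Schwarz inequality gives
\begin{equation}
\label{eq:nu}
\nu(O)^2\le\min(1,2w_1w_2)\,\av{\widetilde O^2}.
\end{equation}
The two quantities that we shall compare are
\begin{equation}
\cV=\frac1N\,\E\av{\nu(H)^2}=\frac1N\,\E\av{(w_1w_2\,\Delta E)^2},
\qquad
\cD=\frac1{dN}\sum_\ell\E\av{\nu(\sigma_\ell)^2},
\end{equation}
where the outer brackets average over the centers.

If $q_l^{rs}$ is the mean link overlap between valleys $r$ and $s$, then
\begin{equation}
\cD=\E\big\langle(w_1w_2)^2\,\big(q_l^{11}+q_l^{22}-2q_l^{12}\big)\big\rangle .
\end{equation}
So $\cD$ stays positive at large $L$ precisely when, with a non-vanishing
probability, two valleys of non-vanishing weight differ on a positive
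density of bonds. Such valleys imply sponges. Indeed, (\ref{eq:nu}) and
(\ref{eq:wall}) with $\lambda_\ell=\nu(\sigma_\ell)$ give
$\sum_\ell\nu(\sigma_\ell)^2\le2\av{\cA}$, and hence
\begin{equation}
\label{eq:AD}
\E\av{\cA}\ge\tfrac12\,\cD\,dN .
\end{equation}

The details of the definition are unimportant. Replace $\chi_r$ by any
$\chi'_r$ with values in $[0,1]$, possibly depending on $J$, such that
$\E\av{|\chi_r-\chi_r'|}\to0$. The bounded function $w_2\chi_1-w_1\chi_2$
then changes by $o(1)$ in $\|\cdot\|_4$. By H\"older's inequality and
(\ref{eq:H}), $\cV$ and $\cD$ change by $o(1)$. Our results thus extend to a
sharp cut-off whenever the probability that $|q|$ is within $N^{-1/4}$ of
$q^*$ tends to zero, and to any clustering that agrees with such a cut-off
up to a vanishing weight.

\section{Energy fluctuations between valleys}
\label{sec:energy}

We can now state the main result.

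\begin{theorem}
\label{thm:main}
There are constants $c_0,C_0>0$, depending only on $d$, with the following
property. Fix $T>0$ and $\delta$ such that
\begin{equation}
\label{eq:range}
\exp(-c_0/T^2)\le\delta\le\tfrac12 ,
\end{equation}
and put $V_0=\exp\big[-C_0\beta\sqrt{\ln(1/\delta)}\,\big]$. For every
sufficiently large $L$,
\begin{equation}
\cD\ge\delta\quad\Longrightarrow\quad
V_0\,L^d\le\E\av{(w_1w_2\,\Delta E)^2}\le d\,L^d .
\end{equation}
How large $L$ must be depends only on $d,T,\delta$ and the sequence
$\kappa(L)$.
\end{theorem}

The upper bound holds without any hypothesis, by (\ref{eq:nu}) and
(\ref{eq:H}). The content of the theorem is the lower bound, which is proved
in Secs.~\ref{sec:probes} and~\ref{sec:space}.

In the mean field picture, the probability of finding two distant valleys of
sizeable weight is expected to be proportional to $T$ at low temperature,
and so is $\cD$. Condition (\ref{eq:range}) asks for much less. At all small
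enough $T$ it allows $\delta$ to be any positive power of $T$, or even
$\ee^{-\text{const}/T}$.

The first consequence is the cancellation seen by MMZ.

\begin{corollary}
\label{cor:cancel}
Assume (\ref{eq:range}) and $\cD\ge\delta$, with $L$ large. There is
$p=p(d,T,\delta)>0$ such that, with probability at least $p$ over the
couplings and the centers,
\begin{equation}
w_1,w_2\ge p,\qquad |\Delta F|\le T\ln(1/p),\qquad
p\,L^{d/2}\le|\Delta E|\le p^{-1}L^{d/2}.
\end{equation}
On this event $T\Delta S=\Delta E+O(1)$.
\end{corollary}

\begin{proof}
By (\ref{eq:nu}) and (\ref{eq:H}), the variable $\nu(H)^2/N$ has second
moment at most $80d^2$, while its mean is at least $V_0$. By the
Paley-Zygmund inequality it is at least $V_0/2$ with probability at least
$p_0=V_0^2/320d^2$. By Markov's inequality,
$\av{\widetilde H^2}\le2dN/p_0$ except with probability $p_0/2$. When both
events occur, (\ref{eq:nu}) gives $w_1w_2\ge V_0p_0/8d$ and
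\[
\tfrac12V_0N\le(\Delta E)^2\le2\av{\widetilde H^2}/w_1w_2 .
\]
Finally $|\Delta F|=T|\ln(w_1/w_2)|$.
\end{proof}

The second consequence makes no reference to valleys. It gives the exact
order of the response of a bond correlation to the temperature, when the
link overlap has a non-trivial distribution.

\begin{corollary}
\label{cor:chaos}
Assume (\ref{eq:range}) and
$\E\big(\av{q_l^2}-\av{q_l}^2\big)\ge5\delta^{1/3}$, with $L$ large. Then
for every bond $\ell$,
\begin{equation}
4V_0\,L^d\le\E\Big(\frac{\partial\av{\sigma_\ell}}{\partial\beta}\Big)^2\le d\,L^d .
\end{equation}
\end{corollary}

\begin{proof}
We have $\partial_\beta\av{\sigma_\ell}=-\av{\sigma_\ell\widetilde H}$, so
the upper bound follows from (\ref{eq:H}). Let
$\mathsf C_{\ell\ell'}=\av{\widetilde\sigma_\ell\widetilde\sigma_{\ell'}}/dN$.
This matrix is positive semidefinite with trace at most one; call its
largest eigenvalue $\rho$. With $m_\ell=\av{\sigma_\ell}$,
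\[
\av{q_l^2}-\av{q_l}^2=\mathrm{Tr}\,\mathsf C^2+\frac{2}{dN}\,m\cdot\mathsf Cm\le3\rho .
\]
Take $g_1=(1+q_l)/2$ and $g_2=1$. Then
$\nu(\sigma_\ell)=\frac12\sum_{\ell'}\mathsf C_{\ell\ell'}\tau^1_{\ell'}$, so that
\[
\cD\ge\tfrac14\,\E\,\mathrm{Tr}\,\mathsf C^3\ge\tfrac14(\E\rho)^3\ge\delta .
\]
Also $\nu(H)=-(2dN)^{-1}\sum_\ell\tau^1_\ell\,\partial_\beta m_\ell$. Since
all bonds are equivalent after the disorder average,
$N\cV\le\frac14\E(\partial_\beta m_\ell)^2$, and Theorem~\ref{thm:main}
gives the lower bound.
\end{proof}

\section{Inter-valley differences: local probes and the energy}
\label{sec:probes}

A spin with only two neighbors transmits an effective coupling between
them~\cite{Fisher59}. Different values of its two couplings can give the
same effective coupling with different temperature derivatives. One can then
change the energies of valleys without changing their weights.

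The hypercubic lattice has no such spin, but strong bonds can lock together
all the neighbors of a site except one. (A strong local field is used in
Ref.~\cite{ALMP} to make a spin reversal rare, for a different purpose.) The
lock fails with a small probability that does not vanish as $L\to\infty$. In
the identity below, a direct estimate of these failures would give a small
multiple of $N^{3/2}$, against a signal of order $N$. We arrange for the
error to be antisymmetric in two replicas, and Lemma~\ref{lem:gauge} then
reduces it to a small multiple of $N$.

From now on $\beta\ge1$, and $t\ge1$ is a parameter. Symbols $o(1)$ refer to
$L\to\infty$ with all parameters fixed.

Choose $\lfloor L/5\rfloor^d$ disjoint cubes
$\Lambda_y=y+\{-2,\dots,2\}^d$. Let $\hat\mu$ be the unit vector in
direction $\mu$. In the cube with center $y$, set
\[
x=y-\hat1,\qquad z=y+\hat1,\qquad e=\langle xy\rangle,\qquad
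f=\langle yz\rangle,\qquad W=\sigma_x\sigma_z .
\]
Let $\cT$ be the tree formed by the paths
$x\to x\pm\hat\mu\to y\pm\hat\mu$, for $\mu=2,\dots,d$. It contains every
neighbor of $y$ except $z$, and all neighbors of its sites lie in
$\Lambda_y$.

Fix a smooth function $\zeta$ with values in $[0,1]$, supported in $(0,1)$
and equal to one on $[\frac13,\frac23]$. Define
\begin{equation}
\label{eq:B}
B=-\mathrm{sgn}(J_eJ_f)\;\zeta(\beta|J_e|-2d-1)\,\zeta(\beta|J_f|-1)
\prod_{\ell\in\cT}\zeta(|J_\ell|-t)\;{\prod_\ell}'\zeta(\beta|J_\ell|),
\end{equation}
where the last product runs over the remaining bonds with both ends in
$\Lambda_y$. We say that the cube holds a \emph{probe} when its couplings
are in the support of $B$. The function $B$ is smooth, its first and second
derivatives are bounded by $C\beta$ and $C\beta^2$, and a gauge
transformation multiplies it by $\varepsilon_x\varepsilon_z$. In sums over
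$y$, the symbols $B,e,f,W$ refer to the cube $\Lambda_y$.

For fixed $J$ we use the bilinear form
\begin{equation}
[O,O']=\av{\nu(O)\,\nu(O')}=\av{\psi\,O(\sigma^1)\,O'(\sigma^2)} .
\end{equation}
The last average involves six replicas, with $\sigma^5=\tau^1$,
$\sigma^6=\tau^2$ and
\[
\psi=\phi(\sigma^1,\sigma^3)\,\phi(\sigma^2,\sigma^4),\qquad
\phi(\sigma,\sigma')=\chi_1(\sigma)\chi_2(\sigma')-\chi_2(\sigma)\chi_1(\sigma').
\]
The function $\psi$ does not depend on $J$, and $|\psi|\le1$. The form is
symmetric and positive semidefinite, and it vanishes if either argument is
independent of the spins. The signal in a probe is
\begin{equation}
\cP=\E\big(|B|\,[W,W]\big),
\end{equation}
which is the same for all cubes.

\begin{proposition}
\label{prop:energy}
For $\beta\ge1$ and $t\ge1$,
\begin{equation}
\cP\le C\beta^2\big(\sqrt{\cV}+\ee^{-\beta t}\big)+o(1).
\end{equation}
\end{proposition}

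\begin{proof}
\emph{Step 1: integration by parts.}
Put $X=-\widetilde H$, and
\begin{align}
A(\sigma)&=\sum_y\big\{(J_eB-\partial_eB)\,\sigma_f-(J_fB-\partial_fB)\,\sigma_e\big\},\\
Y(\sigma,\sigma')&=\sum_yB\,(\sigma_f\sigma'_e-\sigma_e\sigma'_f).
\end{align}
Both are gauge invariant, and $Y$ is antisymmetric. Different cubes involve
different couplings, so (\ref{eq:one}) and Lemma~\ref{lem:gauge} give
\begin{equation}
\label{eq:norms}
\|\widetilde A\|_2\le C\beta^2\sqrt N,\qquad\|Y\|_2\le C\beta\sqrt N .
\end{equation}
By (\ref{eq:nu}) and the Cauchy-Schwarz inequality,
\begin{equation}
\label{eq:upper}
\E[A,X]\le C\beta^2N\sqrt{\cV}.
\end{equation}

Gaussian integration by parts gives
\[
\E[A,X]=\sum_y\E\,B\big(\partial_e[\sigma_f,X]-\partial_f[\sigma_e,X]\big).
\]
Since $\partial_eX-\sigma_e$ is independent of the spins,
\[
\partial_e[\sigma_f,X]=[\sigma_f,\sigma_e]
+\beta\Big\langle\psi\,\sigma^1_f\,X(\sigma^2)\Big(\sum_{j=1}^6\sigma^j_e-6\sigma^7_e\Big)\Big\rangle ,
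\]
where $\sigma^7$ is one more replica. Subtract the same expression with $e$
and $f$ exchanged. The first term cancels, and so does the term $j=1$. With
$n_2=\dots=n_6=1$ and $n_7=-6$, we obtain
\begin{equation}
\label{eq:ibp}
\E[A,X]=\beta\sum_{j=2}^7n_j\,\E\av{\psi\,X(\sigma^2)\,Y(\sigma^1,\sigma^j)} .
\end{equation}

\emph{Step 2: summing over the central spins.}
Let a bar denote the thermal average over the central spins $\sigma_y$ of
all cubes in all replicas, the other spins being held fixed. These central
spins are conditionally independent, and each changes $\psi$ by at most
$C\kappa/N$. By the Efron-Stein inequality the conditional variance of
$\psi$ is at most $C\kappa^2/N$. As $\psi$ is bounded,
\[
\|\psi-\overline\psi\|_4\le C(\kappa^2/N)^{1/4}=o(1).
\]
By H\"older's inequality, (\ref{eq:H}) and (\ref{eq:norms}), we may replace
$\psi$ by $\overline\psi$ in (\ref{eq:ibp}) at a cost $o(N)$. We then use
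$\av{\overline\psi\,XY}=\av{\psi\,\overline{XY}}$.

Let $h=\beta\sum_iJ_{yi}\sigma_i$, the sum being over the neighbors of $y$.
Then
\[
\overline\sigma_e=\sigma_x\tanh h,\qquad\overline\sigma_f=\sigma_z\tanh h .
\]
The conditional covariances of $\sigma_e$ and $\sigma_f$ with $\beta X$ are
\[
\dot\sigma_e=\sigma_x\,h/\cosh^2h,\qquad\dot\sigma_f=\sigma_z\,h/\cosh^2h .
\]
All four quantities are bounded by one. The conditional average of
$X(\sigma^2)Y(\sigma^1,\sigma^j)$ factorizes when $j\ne2$, and for $j=2$
these covariances must be added. Thus $\E[A,X]=I_1+I_2+o(N)$, where
\begin{align}
I_1&=\sum_y\E\,B\big([\overline\sigma_f,\dot\sigma_e]-[\overline\sigma_e,\dot\sigma_f]\big),\\
I_2&=\beta\sum_{j=2}^7n_j\,\E\av{\psi\,\overline X(\sigma^2)\,\overline Y(\sigma^1,\sigma^j)} .
\end{align}

\emph{Step 3: the main term.}
Consider a cube holding a probe. Call $\sigma$ \emph{locked} there if
$J_\ell\sigma_\ell>0$ for all $\ell\in\cT$. If this fails on a bond $\ell$,
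reverse the spins in one of the two components of $\cT$ with $\ell$ removed.
No other bond of $\cT$ changes, and the other bonds that change have
$\beta|J|\le2d+2$. This injective map multiplies the Boltzmann weight by at
least $c\,\ee^{2\beta t}$. Therefore
\begin{equation}
\label{eq:lock}
\av{\one\{\sigma\text{ is not locked}\}}\le C\ee^{-2\beta t}.
\end{equation}

For a locked configuration $h=a\sigma_x+b\sigma_z$, with
\[
a=\beta J_e+\beta\sum_{i\ne x,z}J_{yi}\,\eta_i,\qquad b=\beta J_f ,
\]
where $\eta_i$ is the product of the signs of the couplings along $\cT$ from
$x$ to $i$. By (\ref{eq:B}), $3\le|a|\le4d$, $1\le|b|\le2$, and $a$ has the
sign of $J_e$. Set
\[
\theta_\pm=\tanh(a\pm b),\qquad u=\tfrac12(\theta_++\theta_-),\qquad
v=\tfrac12(\theta_+-\theta_-).
\]
Define $\dot u,\dot v$ in the same way from
$\dot\theta_\pm=\theta_\pm\,\gamma(a\pm b)$, where $\gamma(s)=2s/\sinh2s$.
On locked configurations,
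\begin{equation}
\label{eq:series}
\overline\sigma_e=u+vW,\qquad\overline\sigma_f=v+uW,\qquad
\dot\sigma_e=\dot u+\dot vW,\qquad\dot\sigma_f=\dot v+\dot uW .
\end{equation}
Since $|[O,O']|\le\av{|O|}\av{|O'|}$, (\ref{eq:lock}) and (\ref{eq:series}) give
\[
[\overline\sigma_f,\dot\sigma_e]-[\overline\sigma_e,\dot\sigma_f]
=(u\dot v-v\dot u)\,[W,W]+O(\ee^{-2\beta t}),
\]
and
\begin{equation}
u\dot v-v\dot u=\tfrac12\,\theta_+\theta_-\big\{\gamma(a+b)-\gamma(a-b)\big\}.
\end{equation}
Here $\theta_+\theta_->0$, because $|a|>|b|$. The function $\gamma$ is even
and strictly decreasing in $|s|$. Hence $u\dot v-v\dot u$ has the sign of
$-ab$, which is the sign of $B$. Its modulus is at least $c$ on the compact
range of $a$ and $b$. We conclude that
\begin{equation}
\label{eq:I1}
I_1\ge cN\cP-CN\ee^{-2\beta t}.
\end{equation}

\emph{Step 4: the error term.}
If $\sigma$ and $\sigma'$ are both locked, (\ref{eq:series}) gives
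\[
\overline\sigma_f\,\overline\sigma'_e-\overline\sigma_e\,\overline\sigma'_f
=\theta_+\theta_-\big\{W(\sigma)-W(\sigma')\big\}.
\]
We therefore define $R$ and $U$ by
\begin{equation}
R=\sum_yB\,\theta_+\theta_-W,\qquad
\overline Y(\sigma,\sigma')=R(\sigma)-R(\sigma')+U(\sigma,\sigma').
\end{equation}
The terms with $R$ contribute nothing to $I_2$. Indeed,
\[
\sum_{j=2}^7n_j\big\{R(\sigma^1)-R(\sigma^j)\big\}=6R(\sigma^7)-\sum_{j=1}^6R(\sigma^j)
\]
is unchanged by the exchange of $\sigma^1$ and $\sigma^3$, whereas $\psi$
changes sign.

A gauge transformation can only change the signs of $a$ and $b$, and
$\theta_+\theta_-$ is even in each of them. So $R$ is gauge invariant, and
$U$ is gauge invariant and antisymmetric. It is also smooth, because $B$
vanishes near the points where a coupling of $\cT$ changes sign.

The term of $U$ belonging to one cube depends only on the couplings of that
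cube, and its gradient is at most $C\beta$. This gradient is zero if the
cube holds no probe. It is also zero if both configurations are locked,
since the term then vanishes for all nearby $J$. By Lemma~\ref{lem:gauge}
and (\ref{eq:lock}),
\[
\|U\|_2^2\le C\beta^2N\ee^{-2\beta t}.
\]
As $\|\overline X\|_2\le\sqrt{dN}$, it follows that
\begin{equation}
\label{eq:I2}
|I_2|\le C\beta^2N\ee^{-\beta t}.
\end{equation}
Inequalities (\ref{eq:upper}), (\ref{eq:I1}) and (\ref{eq:I2}) prove the
proposition.
\end{proof}

\section{Inter-valley differences: what the probes see in position space}
\label{sec:space}

Probes are atypical, and one could fear that valleys differ everywhere
except there. Inserting a probe also changes the weights of the valleys and
of their sub-valleys. We now control both effects. It is essential that the
strength $t$ of the locking bonds enters only through their Gaussian
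probability, and not through a factor $\ee^{C\beta t}$.

\begin{proposition}
\label{prop:space}
There is $C_1\ge1$, depending only on $d$, such that for $\beta\ge1$,
$M\ge1$ and $t\ge C_1M$,
\begin{equation}
\cD\le\ee^{C_1(\beta M+t^2)}\,\cP+C_1\ee^{-M^2/2}+o(1).
\end{equation}
\end{proposition}

\begin{proof}
Fix one cube $\Lambda$. In evaluating $\chi_r$, replace the spins of
$\sigma$ and $\tau^r$ inside $\Lambda$ by $+1$. This changes $\cP$ and
$\cD=\E[\sigma_e,\sigma_e]$ by $O(\kappa/N)$. We may thus assume that
$\chi_r$ does not depend on these spins.

\emph{Step 1: removing the inner bonds.}
Call a bond \emph{inner} if both its ends lie in $\Lambda$, and let
$\av{\cdot}_0$ be the thermal average with the inner couplings set to zero.
In this measure the spins of $\cT$ are independent fair signs. For
configurations $s,s'$ of $\Lambda$, put
\[
P_r(s)=\tfrac12\av{\chi_r\,\one\{\sigma|_\Lambda=\pm s\}}_0,\qquad
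\Gamma(s,s')=P_1(s)P_2(s')-P_2(s)P_1(s'),
\]
and let $\Gamma_*=\max|\Gamma(s,s')|$. These numbers depend neither on the
inner couplings nor on the spins of the centers inside $\Lambda$.

Given one variable $\xi_\ell$ for each inner bond, and an even function $O$
of the spins in $\Lambda$, define
\begin{equation}
\pi_\xi(s)=\prod_{\ell\text{ inner}}(1+\xi_\ell s_\ell),\qquad
\Phi_O(\xi)=\sum_{s,s'}\Gamma(s,s')\,\pi_\xi(s)\,\pi_\xi(s')\,O(s).
\end{equation}
For $|O|\le1$, $\Phi_O$ is a polynomial of degree at most two in each
variable, with coefficients bounded by $C\Gamma_*$. Restoring the inner
couplings, we find
\begin{equation}
\label{eq:cavity}
[O,O]=\frac{\av{\pi_\xi(\tau^1)\,\pi_\xi(\tau^2)\,\Phi_O(\xi)^2}_0}{\av{\pi_\xi}_0^{\,6}},
\qquad\xi_\ell=\tanh\beta J_\ell .
\end{equation}

Let $\Omega$ be the event that $|J_\ell|\le M$ on all bonds with exactly one
end in $\Lambda$. If the inner couplings are at most $M$ in modulus, then
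$\ee^{-C\beta M}\le\pi_\xi\le C$. Since $[\sigma_e,\sigma_e]\le1$ always,
(\ref{eq:cavity}) gives
\begin{equation}
\label{eq:DGamma}
\cD\le\ee^{C\beta M}\,\E\,\one_\Omega\av{\Gamma_*^2}_0+C\ee^{-M^2/2}.
\end{equation}

If the cube holds a probe, the factors of $\pi_\xi$ on bonds outside $\cT$
are at least $c$. The product of the factors on $\cT$ has mean one over the
free spins of the tree. Averaging over these spins of $\tau^1$ and $\tau^2$
in (\ref{eq:cavity}), and using $\av{\pi_\xi}_0\le C$, we get
\begin{equation}
\label{eq:PPhi}
\cP\ge c\,\E\,\av{|B|\,\Phi_W(\xi)^2}_0 .
\end{equation}
It remains to compare the right hand sides of (\ref{eq:DGamma}) and
(\ref{eq:PPhi}). Fix the non-inner couplings, in $\Omega$, and fix the
centers. We may assume that $\Gamma_*>0$.

\emph{Step 2: a single cut detects the difference.}
Call $Q\subset\Lambda$ \emph{admissible} if it contains $z$, contains no
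site of $\cT$, and both $Q$ and $\Lambda\setminus Q$ are connected. Let
$s^Q$ be $s$ reversed on $Q$. We claim that for some $s$ and some admissible
$Q$,
\begin{equation}
\label{eq:cut}
|\Gamma(s,s^Q)|\ge\ee^{-C\beta M}\,\Gamma_* .
\end{equation}

Changing the spins in $\Lambda$ leaves $\chi_r$ unchanged, and changes a
weight in $\av{\cdot}_0$ by a factor of at most $\ee^{C\beta M}$. The plane
vectors $P(s)=(P_1(s),P_2(s))$ therefore all have the same length up to such
a factor. Now $|\Gamma(s,s')|$ is the product of the lengths of $P(s)$ and
$P(s')$ and of the sine of the angle between them. This sine satisfies the
triangle inequality.

Reversing a spin of $\cT$ does not change $P$. By the appendix, the reversal
of any other spin is a product of at most two reversals of admissible sets.
So a pair attaining $\Gamma_*$ is joined by a chain in which at most
$2\cdot5^d$ steps change $P$, each being the reversal of an admissible set.
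The step with the largest sine satisfies (\ref{eq:cut}).

For this $s$ and $Q$, let $\xi^*_\ell=0$ on the inner bonds between $Q$ and
$\Lambda\setminus Q$, and $\xi^*_\ell=s_\ell$ on the other inner bonds. In
particular $\xi^*_\ell=s_\ell$ on $\cT$. Because both sets are connected,
$\pi_{\xi^*}$ vanishes except at $\pm s$ and $\pm s^Q$, where it takes a
common value at least equal to one. Since $W(s^Q)=-W(s)$ and $\Gamma$ is
antisymmetric,
\begin{equation}
\label{eq:star}
|\Phi_W(\xi^*)|\ge8\,|\Gamma(s,s^Q)|\ge\ee^{-C\beta M}\,\Gamma_* .
\end{equation}

\emph{Step 3: from $\xi^*$ to the couplings of a probe.}
Consider the box of inner couplings in which $J_\ell$ has the sign $s_\ell$
on $\cT$, the other couplings are positive, and all arguments of $\zeta$ in
(\ref{eq:B}) lie in $[\frac13,\frac23]$. On this box $|B|=1$, and the
Gaussian measure is at least $\ee^{-C(\beta+t^2)}$ times the uniform
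probability measure.

Under the uniform measure, the variables $\xi_\ell=\tanh\beta J_\ell$ with
$\ell\notin\cT$ have a joint density that depends only on $d$. The root mean
square for this density is a norm on the polynomials of degree at most two
in each of these variables. That space has a finite dimension, so this norm
is at least $c$ times the maximum over $|\xi_\ell|\le1$.

We apply this to $\Phi_W$, with the variables on $\cT$ fixed at $s_\ell$. By
(\ref{eq:star}), its root mean square is at least
$\ee^{-C\beta M}\Gamma_*$. The true values of the variables on $\cT$ differ
from $s_\ell$ by at most $2\ee^{-2\beta t}$, which changes $\Phi_W$ by at
most $C\ee^{-2\beta t}\Gamma_*$. If $t\ge C_1M$ with $C_1$ large enough,
this is less than half of the preceding bound.

The Gaussian average of $|B|\Phi_W^2$ over the inner couplings is therefore
at least $\ee^{-C(\beta M+t^2)}\Gamma_*^2$. The measure $\av{\cdot}_0$ does
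not involve these couplings, so (\ref{eq:PPhi}) yields
\[
\cP\ge\ee^{-C(\beta M+t^2)}\,\E\,\one_\Omega\av{\Gamma_*^2}_0 .
\]
Together with (\ref{eq:DGamma}), and after increasing $C_1$ if needed, this
proves the proposition.
\end{proof}

We can now complete the argument. Making the locking bonds strong costs a
factor $\ee^{-Ct^2}$ in the signal and gains a factor $\ee^{-\beta t}$ in
the error. At low temperature there is a range of $t$ where the gain wins.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $M=C_2\sqrt{\ln(1/\delta)}$. Since $\delta\le\frac12$, we can choose
$C_2=C_2(d)$ so that $M\ge1$ and $C_1\ee^{-M^2/2}\le\delta/2$. Let $t=C_3M$,
with $C_3\ge C_1$ to be fixed, and set $c_0=(C_2C_3^2)^{-2}$. Condition
(\ref{eq:range}) then gives $C_3^2M\le\beta$. In particular
\[
\beta\ge1,\qquad t^2\le\beta M,\qquad\delta/2\ge\ee^{-M^2/2}\ge\ee^{-\beta M}.
\]
If $\cD\ge\delta$, Proposition~\ref{prop:space} gives
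$\cP\ge\ee^{-(2C_1+1)\beta M}-o(1)$. By Proposition~\ref{prop:energy},
\[
\sqrt{\cV}\ge\ee^{-C_4\beta M}-\ee^{-C_3\beta M}-o(1),
\]
where $C_4$ depends on $d$ but not on $C_3$. Choose $C_3=\max(C_1,C_4+1)$.
Then $\sqrt{\cV}\ge\frac12\ee^{-C_4\beta M}$ for large $L$, which is the
required bound with $C_0=2(C_4+1)C_2$.
\end{proof}

\section{Discussion and conclusions}
\label{sec:conclusions}

Our first conclusion concerns the question raised by MMZ. In the Gaussian EA
model at low temperature, if the valleys fill space as the mean field
picture predicts, their root mean square energy difference grows exactly as
$L^{d/2}$. There is no logarithmic correction. This justifies, in that
setting, the exponent $1/2$ assumed for the valley entropies in the mean
field case of the model of Ref.~\cite{KM02}. For comparison, the $\pm J$
data of MMZ correspond to an effective exponent of about $0.9$ between $L=6$
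and $8$, and of about $1.3$ between $L=8$ and $12$; the law proved here has
exponent $3/2$.

A second point is that sponges and energy-entropy cancellation are not
independent pieces of evidence for the mean field picture. By (\ref{eq:AD})
and Theorem~\ref{thm:main}, both follow from a lower bound on the single
quantity $\cD$. The theorem can also be read in reverse, with no assumption
on the phase. If at a low temperature the root mean square of
$w_1w_2\Delta E$ is $o(L^{d/2})$, then
$\limsup_L\cD\le\exp(-c_0/T^2)$, far below the value expected in that
picture.

Several questions remain. (1) Theorem~\ref{thm:main} needs a low
temperature, and our constants are too crude to give a useful numerical
value for it. We expect that any positive $\cD$ suffices at any $T>0$.
(2) Theorem~\ref{thm:sponge} covers the $\pm J$ couplings simulated by MMZ,
but Theorem~\ref{thm:main} does not, since it uses Gaussian integration by
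parts and log-concavity. (3) We control the second moment of $\Delta E$ and
an event of positive probability, and we have not found its limiting
distribution. (4) When $\cD\to0$, as in the intermediate scenario, the
conjectured law $L^{d_s/2}$ is not addressed by our lower bound. (5) We have
not shown that the sponges of Sec.~\ref{sec:sponge} wind around the lattice.

\section*{Appendix}

We show that the sites of $\Lambda\setminus\cT$ can be listed as
$i_1=z,i_2,i_3,\dots$ in such a way that every $Q_k=\{i_1,\dots,i_k\}$ is
admissible. The reversal of $i_1$ is then that of $Q_1$, and for $k>1$ the
reversal of $i_k$ is the product of those of $Q_k$ and $Q_{k-1}$. This is an
instance of the $st$-numbering of Lempel, Even and Cederbaum~\cite{LEC}, and
we include the short proof.

Contract $\cT$ to a single vertex $o$. The resulting graph stays connected
when any one vertex is removed. For a vertex other than $o$, this holds
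because a cube in $d\ge2$ with one site removed is connected. For $o$, we
need $\Lambda\setminus\cT$ to be connected. The outer shell of $\Lambda$ is
connected and does not meet $\cT$. Every site of $\Lambda$ that is not in
the shell, except $y$, has a neighbor in it, and $y$ is adjacent to $z$.

The set $\{z\}$ is admissible. Suppose that $Q$ is admissible and that its
complement $Q'$, in the contracted graph, is not reduced to $o$. Since the
graph without $o$ is connected, some vertex of $Q'\setminus\{o\}$ is
adjacent to $Q$. Among these vertices, let $i$ be one whose distance from
$o$ within $Q'$ is largest. The set $Q\cup\{i\}$ is connected.

If $Q'\setminus\{i\}$ were not connected, it would have a component not
containing $o$. The graph without $i$ is connected, so this component would
contain a vertex adjacent to $Q$. Every path in $Q'$ from $o$ to that vertex
passes through $i$, which contradicts the choice of $i$. Hence $Q\cup\{i\}$
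is admissible, and the list can be continued until it exhausts
$\Lambda\setminus\cT$.

\end{document}
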